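\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\newcommand{\Set}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

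\title[From the modular group to free regular subgroups]
      {From the modular group to free regular subgroups,\\
       braces on lattices,\\
       and the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{16T25 20E05 20B05 20H15 20N99}

\keywords{holomorph, regular subgroups, braces, modular group, free
  groups, affine actions, Yang--Baxter equation}

\begin{abstract}
  A regular group of affine transformations of a finite abelian group
  is soluble, and so is a simply transitive Lie group of affine
  transformations of $\RR^n$. The first fact says that finite braces
  have soluble multiplicative group.

  We show that the corresponding statement for $\Z^n$ is false. The
  modular group, and every non-abelian free group of finite rank, act
  regularly on $\Z^3$ by affine transformations. On $\Z^2$ there are
  continuum many simple braces whose multiplicative group is free.

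  We also prove that solubility does hold for residually finite braces
  with finitely generated additive group, and we describe the solutions
  of the Yang--Baxter equation given by our examples.
\end{abstract}

\maketitle

\section{Introduction}

A skew brace carries two group structures, and a central problem of the
subject is how far one of them constrains the other. For finite groups,
this amounts to finding the types of the Hopf--Galois structures on a
Galois extension with a given group. In general, it amounts to describing
the regular subgroups $N$ of the holomorph $\Hol(G)$ of a given group $G$.

Koch~\cite{Koch}, and then Caranti and Stefanello~\cite{CS}, built
regular subgroups from endomorphisms of $G$, and raised the problem of
recognising their isomorphism type. Their constructions mostly give
bi-skew braces, and for these $N$ is soluble exactly when $G$
is~\cite{ST}. Whether the solubility of $G$ always passes to $N$ is a
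question that goes back to Byott~\cite{Byott}; see
also~\cite[Question~1.25]{SV}. A finite counterexample was found only
recently~\cite{DFT}, and in such a counterexample $G$ cannot be
metabelian~\cite{Damele}.

When $G$ is abelian, $\Hol(G)$ is the group of affine transformations of
$G$, and skew braces are the braces of Rump~\cite{Rump}. Here there are
three classical positive results.
\begin{itemize}
\item If $G$ is finite, then $N$ is soluble (Etingof, Schedler and
  Soloviev~\cite{ESS}).
\item If $G=\RR^n$ and $N$ is a connected Lie group, then $N$ is soluble
  (Auslander~\cite{Auslander}).
\item If $G$ is finitely generated and the brace comes from a radical
  ring, then $N$ is nilpotent (Watters~\cite{Watters}).
\end{itemize}
Some finiteness condition is needed, as Nasybullov's examples
show~\cite{Nasybullov}. The case of arbitrary braces on a finitely
generated abelian group has, to our knowledge, remained open. The braces
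on $\Z$ are known~\cite{Rump-cyclic}, and so are the so-called
$\lambda$-homomorphic braces on $\Z^2$~\cite{NN}. All of them have soluble
multiplicative group.

In this paper we settle the finitely generated case. Our first result
shows that solubility fails on $\Z^3$, even when $N$ is finitely
presented.

\begin{theorem}
  \label{thm:three}
  \leavevmode
  \begin{enumerate}
  \item\label{item:modular}
    The affine maps
    \begin{align*}
      \alpha(x,y,z)&=(-1-x,\ y,\ z+2x+1),\\
      \beta(x,y,z)&=(y,\ -1-x-y,\ z)
    \end{align*}
    generate a regular subgroup of $\Hol(\Z^3)$ isomorphic to
    $\PSL_2(\Z)$.
  \item\label{item:free}
    For every integer $k\ge 2$, there is a regular subgroup of
    $\Hol(\Z^3)$ which is free of rank $k$.
  \end{enumerate}
  Thus each of these groups is the multiplicative group of a brace with
  additive group $\Z^3$.
\end{theorem}

If $N$ is not required to be finitely generated, two dimensions are
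enough, and the examples are as numerous as they can be.

\begin{theorem}
  \label{thm:two}
  There are $2^{\aleph_0}$ pairwise non-isomorphic simple braces whose
  additive group is $\Z^2$, and whose multiplicative group is free of
  countably infinite rank.
\end{theorem}

We then show that any counterexample has to contain a free group, and
cannot be approximated by its finite quotients.

\begin{theorem}
  \label{thm:positive}
  Let $(G,+,\circ)$ be a brace with $(G,+)$ finitely generated. Then
  $(G,\circ)$ is polycyclic, and in particular soluble, under either of
  the following assumptions:
  \begin{enumerate}[label=(\alph*)]
  \item\label{item:nofree}
    $(G,\circ)$ has no non-abelian free subgroup;
  \item\label{item:rf}
    the brace $(G,+,\circ)$ is residually finite.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  \label{cor:rank}
  Let $G$ be a finitely generated abelian group. The following are
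  equivalent:
  \begin{enumerate}[label=(\alph*)]
  \item every brace with additive group $G$ has soluble multiplicative
    group;
  \item the torsion-free rank of $G$ is at most $1$.
  \end{enumerate}
  If the rank is at least $3$, then $G$ is the additive group of a brace
  whose multiplicative group is finitely presented and has a non-abelian
  free subgroup.
\end{corollary}

We have not been able to decide whether $\Hol(\Z^2)$ has an insoluble
regular subgroup which is finitely generated.

Theorem~\ref{thm:three} should be compared with Auslander's conjecture
that a group of affine transformations acting properly discontinuously and
cocompactly on $\RR^n$ is virtually soluble. For $n=3$ this is a theorem
of Fried and Goldman~\cite{FG}. If such a group preserves $\Z^n$, it acts
there with finite stabilisers and finitely many orbits. Our result shows
that these two properties alone do not imply virtual solubility. Free
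groups were known to act properly, but not cocompactly, on $\RR^3$
(Margulis~\cite{Margulis}), and to act without fixed points on $\Z^2$
(Sat\^o~\cite{Sato}). The new feature of our actions is that they are both
free and transitive.

The proof of Theorem~\ref{thm:three} realises on $\Z^2$ the pattern of
Hausdorff's paradoxical decomposition~\cite{Hausdorff}, and combines it
with a Euclidean algorithm in which no greatest common divisor is
preserved. The proof of Theorem~\ref{thm:two} is a ping-pong argument in
which generators are added one at a time, in the spirit of Margulis and
Soifer~\cite{MS}. A linear precedent is Neumann's
construction~\cite{Neumann} of subgroups of $\SL_2(\Z)$ acting regularly
on the primitive vectors.

Section~\ref{sec:prelim} fixes notation and lists the results we quote.
Theorems~\ref{thm:three} and~\ref{thm:two} are proved in
Section~\ref{sec:proofs}, and Theorem~\ref{thm:positive} and
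Corollary~\ref{cor:rank} in Section~\ref{sec:positive}.
Section~\ref{sec:examples} gives further examples, among them the braid
group on three strands. In Section~\ref{sec:YB} we pass to the
Yang--Baxter equation.

\section{Preliminaries}
\label{sec:prelim}

Maps are composed from right to left. Let $G=(G,+)$ be an abelian group,
and write $\lambda(g)$ for the translation $h\mapsto g+h$. The
\emph{holomorph} of $G$ is the group $\Hol(G)=\lambda(G)\Aut(G)$ of affine
permutations of $G$.

\begin{definition}
  A group action is \emph{regular} if it is transitive and has trivial
  stabilisers. If $N\le\Hol(G)$ acts regularly on $G$, we write $\nu(g)$
  for the element of $N$ taking $0$ to $g$, and define
  $\gamma(g)\in\Aut(G)$ by $\nu(g)=\lambda(g)\gamma(g)$.
\end{definition}

A regular action is faithful. So a regular affine action of a group on $G$
identifies that group with a regular subgroup of $\Hol(G)$.

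\begin{definition}
  A \emph{brace} is a triple $(G,+,\circ)$ in which the \emph{additive
  group} $(G,+)$ is an abelian group, the \emph{multiplicative group}
  $(G,\circ)$ is a group, and
  $g\circ(h+k)=g\circ h-g+g\circ k$ for all $g,h,k\in G$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.2 and Proposition~4.3]{GV}}]
  \label{thm:GV}
  The formula $g\circ h=\nu(g)(h)$ gives a bijection between the regular
  subgroups $N$ of $\Hol(G)$ and the braces $(G,+,\circ)$, and
  $\nu\colon(G,\circ)\to N$ is an isomorphism. Two such braces are
  isomorphic if and only if the subgroups are conjugate under $\Aut(G)$.
\end{theorem}

The same holds for non-abelian $G$, with skew braces in place of braces.

A \emph{left ideal} is a subgroup $I$ of $(G,+)$ invariant under
$\gamma(G)$; the subgroups $mG$ are examples. Then $\nu(I)$ is a subgroup
of $N$, and its index is $|G:I|$, because $g\circ I=g+I$. If $\nu(I)$ is
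normal in $N$, then $I$ is an \emph{ideal}. In this case $G/I$ is a brace,
and $\gamma(g)$ acts trivially on $G/I$ for every $g\in I$. A non-zero
brace is \emph{simple} if its only ideals are $0$ and $G$. A brace is
\emph{residually finite} if its ideals of finite index intersect in $0$.

The following results are needed only in Section~\ref{sec:positive}.

\begin{theorem}
  \label{thm:quoted}
  \leavevmode
  \begin{enumerate}
  \item\label{item:Tits}
    \textup{(Tits~\cite{Tits}, Mal'cev~\cite[Chapter~2]{Segal})}
    A subgroup of $\GL_n(\Z)$ with no non-abelian free subgroup is
    polycyclic-by-finite.
  \item\label{item:LW}
    \textup{(Lennox and Wilson~\cite{LW})}
    The product of two subgroups of a polycyclic-by-finite group is closed
    in the profinite topology.
  \item\label{item:Zassenhaus}
    \textup{(Zassenhaus~\cite[Chapter~3]{Wehrfritz})}
    The derived length of a soluble linear group of degree at most $n$,
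    over any field, is bounded in terms of $n$.
  \item\label{item:Auslander}
    \textup{(Auslander~\cite{Auslander})}
    A connected Lie group of affine transformations acting regularly on a
    finite-dimensional real vector space is soluble.
  \end{enumerate}
\end{theorem}

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:two}}
\label{sec:proofs}

\subsection{An action of the modular group on the plane}

Let
\begin{equation*}
  M=\Span{a,b : a^2=b^3=1}\cong\PSL_2(\Z),
  \qquad L=ab,\qquad R=ab^{-1}.
\end{equation*}
Substitution shows that $\alpha^2=\beta^3=\id$. So $M$ acts on $\Z^3$,
with $a$ acting as $\alpha$ and $b$ as $\beta$. Forgetting the last
coordinate, we obtain an action of $M$ on $\Z^2$, in which
\begin{equation}
  \label{eq:plane}
  a(x,y)=(-1-x,y),\quad b(x,y)=(y,-1-x-y),\quad R(x,y)=(x+y,x).
\end{equation}

\begin{proposition}
  \label{prop:plane}
  The action~\eqref{eq:plane} is transitive on $\Z^2$, and the stabiliser
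  of $0$ is the infinite cyclic group $\Span{R}$.
\end{proposition}

\begin{proof}
  The map $(x,y)\mapsto(2x+1,\,-2x-2y-1,\,2y+1)$ identifies $\Z^2$ with
  \begin{equation*}
    X=\Set{(u,v,w)\in\Z^3 : u,v,w \text{ are odd, and } u+v+w=1}.
  \end{equation*}
  The origin becomes $p_0=(1,-1,1)$, and the action becomes
  \begin{equation*}
    a(u,v,w)=(-u,\,v+2u,\,w),\qquad b(u,v,w)=(w,u,v).
  \end{equation*}
  Let $D=\Set{(u,v,w)\in X: uw>0}$, so that $p_0\in D$. As $a$ changes the
  sign of $uw$, we have $X=D\sqcup aD$. The entries of a point of $X$ are
  non-zero and do not all have the same sign, so exactly one of the three
  pairs of entries has equal signs. Therefore
  \begin{equation}
    \label{eq:thirds}
    X=D\sqcup bD\sqcup b^{-1}D.
  \end{equation}
  Thus $aD=bD\sqcup b^{-1}D$, and applying $a$ we find
  \begin{equation}
    \label{eq:halves}
    D=LD\sqcup RD.
  \end{equation}

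  We first prove transitivity. Call $|u|+|v|+|w|$ the \emph{height} of
  $(u,v,w)$, and let $p=(u,v,w)$ have least height in its orbit. Since $b$
  preserves heights, we may assume $p\in D$. Minimality gives
  \begin{equation*}
    0\le (v+2u)^2-v^2=4u(u+v)=4u(1-w).
  \end{equation*}
  As $uw>0$, this forces $w=1$. Hence $p=(u,-u,1)$ with $u>0$. Now
  $bap=(1,-u,u)$ lies in $D$ and has the same height as $p$. The same
  argument applies to it, and gives $u=1$. So every orbit contains $p_0$.

  We now compute the stabiliser, which contains $R$ by~\eqref{eq:plane}.
  By a \emph{positive word} we mean a possibly empty product of letters
  $L$ and $R$. Consider the set of cosets $b^iW\Span{R}$, where
  $i\in\Set{0,\pm1}$ and $W$ is a positive word. It is closed under left
  multiplication by $b$. It is also closed under left multiplication by
  $a$, because
  \begin{itemize}
  \item $ab^{\pm1}W$ is a positive word;
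  \item if $W=ab^{\pm1}W'$, then $aW=b^{\pm1}W'$;
  \item $a\Span{R}=aR\Span{R}=b^{-1}\Span{R}$.
  \end{itemize}
  Hence every $g\in M$ can be written as $g=b^iWR^j$.

  Suppose that $gp_0=p_0$, that is, $b^iWp_0=p_0$. By~\eqref{eq:halves} we
  have $Wp_0\in D$, so $i=0$ by~\eqref{eq:thirds}. If $W$ has $n$ letters,
  write the equality as $Wp_0=R^np_0$. When $n>0$, \eqref{eq:halves} shows
  that the first letter of $W$ is $R$. Cancelling it and repeating, we
  obtain $W=R^n$. Thus $g\in\Span{R}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

A cyclic stabiliser can be removed at the cost of one dimension.

\begin{lemma}
  \label{lem:lift}
  Let a group $F$ act transitively on a set $X$, and let the stabiliser of
  $p_0\in X$ be $\Span{h}$. Suppose that $F$ acts on $X\times\Z$ by maps of
  the form
  \begin{equation}
    \label{eq:fibred}
    g(p,t)=(gp,\ t+f_g(p)),
  \end{equation}
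  and that $f_h(p_0)=\pm1$. Then the action on $X\times\Z$ is regular.
\end{lemma}

\begin{proof}
  Every orbit meets $\Set{p_0}\times\Z$, and an element fixing $(p_0,0)$
  is a power of $h$. Now use $h^j(p_0,0)=(p_0,\pm j)$.
\end{proof}

The action of $M$ on $\Z^3$ has the form~\eqref{eq:fibred}, and
\begin{equation}
  \label{eq:R}
  R(0,0,z)=\alpha(-1,0,z)=(0,0,z-1).
\end{equation}
So part~\eqref{item:modular} follows from Proposition~\ref{prop:plane} and
Lemma~\ref{lem:lift}. We prove part~\eqref{item:free} in three steps.

\subsubsection*{Rank two}

Let $\varepsilon\colon M\to\Z/6\Z$ be the epimorphism with
$\varepsilon(a)=3$ and $\varepsilon(b)=4$. Its kernel is the derived
subgroup $M'$, which is free on the two commutators
\begin{equation*}
  c=abab^{-1}=LR,\qquad d=ab^{-1}ab=RL.
\end{equation*}
Put $\vartheta(x,y,z)=z+4x+2y$. For $p=(x,y,z)$ we have
\begin{equation*}
  \vartheta(\alpha p)=\vartheta(p)-6x-3,\qquad
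  \vartheta(\beta p)=\vartheta(p)-6x-2.
\end{equation*}
Hence $\vartheta(gp)\equiv\vartheta(p)+\varepsilon(g)\pmod 6$ for all
$g\in M$. By part~\eqref{item:modular}, $M'$ acts regularly on the lattice
\begin{equation*}
  Y=\Set{p\in\Z^3:\vartheta(p)\equiv0\pmod 6}\cong\Z^3.
\end{equation*}
This proves the case $k=2$.

The coordinates $(x,y,\vartheta/6)$ identify $Y$ with $\Z^2\times\Z$. In
these coordinates $M'$ acts as in~\eqref{eq:fibred}, with affine functions
$f_g\colon\Z^2\to\Z$. Since $\varepsilon(R)=-1$, the stabiliser in $M'$ of
$0\in\Z^2$ is generated by $h=R^6$, and $f_h(0)=-1$ by~\eqref{eq:R}.
Moreover $dc^{-1}=R^3a$ and $d^{-1}c=b^{-1}R^2$, so that
\begin{equation}
  \label{eq:commutator}
  h=dc^{-1}d^{-1}c.
\end{equation}

\subsubsection*{Even rank}

Let $m\ge1$ be odd. Let $M'$ act on $\Omega=\Z/m\Z$ by $c(i)=i+1$ and
$d(i)=-i$. By~\eqref{eq:commutator} we have $h(i)=i+2$, so $h$ is an
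$m$-cycle. The stabiliser $F$ of $0\in\Omega$ has index $m$ in $M'$, and
is therefore free of rank $m+1$. Since $M'=F\Span{h}$, the group $F$ is
transitive on $\Z^2$, and the stabiliser of $0\in\Z^2$ in $F$ is
$\Span{h^m}$.

As $M'$ is free, we may define an action of it on
$\Z^2\times\Omega\times\Z$ by setting, for $e\in\Set{c,d}$,
\begin{equation*}
  e(p,i,t)=
  \begin{cases}
    (ep,\ ei,\ t+f_e(p)) & \text{if } i=0,\\
    (ep,\ ei,\ t)        & \text{if } i\ne0.
  \end{cases}
\end{equation*}
Every $g\in M'$ then acts as $(p,i,t)\mapsto(gp,gi,t+f_{g,i}(p))$, for
certain affine functions $f_{g,i}\colon\Z^2\to\Z$, and
\begin{equation}
  \label{eq:cocycle}
  f_{gg',i}(p)=f_{g,g'i}(g'p)+f_{g',i}(p).
\end{equation}
Summing~\eqref{eq:cocycle} over $i$, we see that the functions
$\sum_i f_{g,i}$ define an action of $M'$ of the form~\eqref{eq:fibred}.
It agrees with the action on $Y$ for $g=c$ and $g=d$. Therefore
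$\sum_i f_{g,i}=f_g$ for every $g\in M'$.

Now $F$ acts affinely on $\Z^2\times\Set{0}\times\Z$. Since $h$ fixes
$0\in\Z^2$ and is an $m$-cycle on $\Omega$, \eqref{eq:cocycle} gives
\begin{equation*}
  f_{h^m,0}(0)=\sum_{i\in\Omega}f_{h,i}(0)=f_h(0)=-1.
\end{equation*}
By Lemma~\ref{lem:lift} this action of $F$ is regular. This proves the
case $k=m+1$.

\subsubsection*{Odd rank}

Let $K$ be the normal closure of $R^3$ in $M$. Then
\begin{equation*}
  M/K=\Span{a,b:a^2=b^3=(ab^{-1})^3=1}\cong A_4 .
\end{equation*}
The subgroups $\Span{a}$ and $\Span{b}$ embed in $M/K$, so $K$ is free by
the Kurosh subgroup theorem. Euler characteristics show that its rank is
$1-12(\frac12+\frac13-1)=3$.

By~\eqref{eq:plane}, $R$ has order $3$ on $(\Z/2\Z)^2$, so $K$ acts
trivially on this set. The stabiliser in $M$ of the zero class has index
$4$, by transitivity. It contains $K\Span{R}$, which also has index $4$,
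so the two subgroups coincide. By Proposition~\ref{prop:plane}, $K$ is
then transitive on $2\Z^2$, and the stabiliser of $0$ in $K$ is
$\Span{R^3}$.

The group $K/K'\cong\Z^3$ is generated by the $M$-conjugates of the class
of $R^3$. So this class is not divisible by any prime, and there is a
homomorphism
\begin{equation}
  \label{eq:chi}
  \chi\colon K\to\Z,\qquad \chi(R^3)=1.
\end{equation}
By Lemma~\ref{lem:lift}, the affine action $g(p,t)=(gp,t+\chi(g))$ of $K$
on $2\Z^2\times\Z$ is regular. For every $m\ge1$, the subgroup
$\chi^{-1}(m\Z)$ therefore acts regularly on $2\Z^2\times m\Z\cong\Z^3$.
It has index $m$ in $K$, so it is free of rank $2m+1$. This completes the
proof of Theorem~\ref{thm:three}.

\subsection{Proof of Theorem~\ref{thm:two}}

Write $|p|$ for the Euclidean norm. Fix a total order $\prec$ on $\Z^2$
such that $|p|<|q|$ implies $p\prec q$. Every point has finitely many
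predecessors. For $\eta\in\Hol(\Z^2)$ put
\begin{equation*}
  D(\eta)=\Set{p\in\Z^2:\eta(p)\preceq p}.
\end{equation*}

\begin{lemma}
  \label{lem:forest}
  Let $\eta_1,\eta_2,\ldots\in\Hol(\Z^2)$. Suppose that the sets
  $D(\eta_i^{\epsilon})$, for $i\ge1$ and $\epsilon=\pm1$, are pairwise
  disjoint and cover $\Z^2\setminus\Set{0}$. Then the $\eta_i$ freely
  generate a regular subgroup.
\end{lemma}

\begin{proof}
  A fixed point of $\eta_i$ would lie in $D(\eta_i)\cap D(\eta_i^{-1})$,
  so there are none. Thus every non-zero point is moved to a strictly
  smaller one by some $\eta_i^{\pm1}$, and the group is transitive.

  Suppose that a non-empty reduced word $s_n\cdots s_1$ in the letters
  $\eta_i^{\pm1}$ fixes a point $p_0$. After conjugating, we may assume
  that the word is cyclically reduced. Put $p_j=s_j(p_{j-1})$, with
  indices modulo $n$, and choose $j$ such that $p_j$ is largest. Then
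  $p_j\in D(s_{j+1})\cap D(s_j^{-1})$. This is impossible, as $s_{j+1}$
  and $s_j^{-1}$ are distinct letters.
\end{proof}

For an open arc $J$ of the real projective line and $\rho\ge0$, let
$C(J,\rho)$ be the set of $p\in\Z^2$ with $|p|>\rho$ whose direction lies
in $J$.

\begin{lemma}
  \label{lem:step}
  Let $A\in\SL_2(\Z)$ have trace greater than $2$. Let $J^-$ and $J^+$ be
  open arcs containing its contracting and its expanding eigenline,
  respectively. Let $0\ne q\in\Z^2$ and $\rho>0$. For all sufficiently
  large $k$, the map $\eta(p)=A^k(p-q)$ satisfies
  \begin{equation*}
    q\in D(\eta)\subseteq\Set{q}\cup C(J^-,\rho),\qquad
    D(\eta^{-1})\subseteq C(J^+,\rho).
  \end{equation*}
\end{lemma}

\begin{proof}
  As $\eta(q)=0$, we have $q\in D(\eta)$ and $0\notin D(\eta^{-1})$.

  Let $\mu>1$ be the larger eigenvalue of $A$, and let $\ell$ be a linear
  form of norm $1$ vanishing on the contracting line. Then
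  $|\eta(p)|\ge\mu^k|\ell(p-q)|$. By compactness, there is $\delta>0$ such
  that $|\ell(p)|\ge\delta|p|$ whenever the direction of $p$ is not in
  $J^-$. If moreover $|p|\ge 2|q|/\delta$, then
  \begin{equation*}
    |\eta(p)|\ge\mu^k\delta|p|/2>|p|,
  \end{equation*}
  as soon as $\mu^k\delta>2$. Only finitely many other points $p\ne q$ lie
  outside $C(J^-,\rho)$. The eigenlines are irrational, so each of these
  points has $\ell(p-q)\ne0$, and again $|\eta(p)|>|p|$ for large $k$.

  For the inverse we have $|\eta^{-1}(p)|\ge\mu^k|\ell'(p)|-|q|$, where
  $\ell'$ has norm $1$ and vanishes on the expanding line. The same
  argument gives $|\eta^{-1}(p)|>|p|$ for all $p\ne0$ outside
  $C(J^+,\rho)$, once $k$ is large.
\end{proof}

We construct maps $\eta_1,\eta_2,\ldots$ and non-empty open arcs
$J_0\supseteq J_1\supseteq\cdots$ such that, for every $i\ge0$,
\begin{enumerate}[label=(\roman*)]
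\item the sets $D(\eta_j^{\pm1})$ with $j\le i$ are pairwise disjoint;
\item their union $E_i$ meets $C(J_i,0)$ in a finite set.
\end{enumerate}
The arc $J_0$ is arbitrary, and $E_0=\emptyset$. Step $i$ consists of the
following choices.
\begin{itemize}
\item Choose a non-zero point $q_i\notin E_{i-1}$. If $i$ is odd, take the
  least one. If $i=2m$, take one in $m\Z^2$; this is possible by~(ii).
\item Choose an $\SL_2(\Z)$-conjugate $A_i$ of
  $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ with both
  eigenlines in $J_{i-1}$. For this, conjugate by a high power of a
  non-trivial unipotent matrix whose fixed line is in $J_{i-1}$.
\item Choose disjoint non-empty open subarcs $J^-$, $J^+$, $J_i$ of
  $J_{i-1}$, the first two containing the contracting and the expanding
  line of $A_i$. Choose $\rho>|q_i|$ such that $E_{i-1}$ does not meet
  $C(J_{i-1},\rho)$.
\item Choose $k_i>0$ large enough for Lemma~\ref{lem:step}, and such that
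  $A_i^{k_i}\equiv A_i\pmod i$. Put $\eta_i(p)=A_i^{k_i}(p-q_i)$.
\end{itemize}
Lemma~\ref{lem:step} shows that (i) and (ii) are preserved, and that
$q_i\in E_i$. Because of the odd steps, the sets $E_i$ cover
$\Z^2\setminus\Set{0}$. By Lemma~\ref{lem:forest}, the $\eta_i$ freely
generate a regular subgroup $N$.

We claim that the associated brace is simple. Let $I\ne0$ be an ideal. It
is invariant under $A_1^{k_1}$, which has no rational eigenline. So $I$
has rank $2$, and contains $m\Z^2$ for some $m\ge1$. Take $i=2m$. Then
$q_i\in I$ and $\nu(q_i)=\eta_i^{-1}$, so $\gamma(q_i)=A_i^{-k_i}$ acts
trivially on $\Z^2/I$. As $A_i^{k_i}\equiv A_i\pmod m$, we deduce that
$(A_i-1)\Z^2\subseteq I$. But $\det(A_i-1)=-1$, whence $I=\Z^2$.

Finally, at every step there are infinitely many choices of $k_i$, once
the other choices have been made. Two constructions which first differ in
the value of some $k_i$ give different subgroups, since a regular subgroup
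has only one element taking $q_i$ to $0$. We thus obtain $2^{\aleph_0}$
regular subgroups. As $\GL_2(\Z)$ is countable, they give $2^{\aleph_0}$
isomorphism classes of braces, by Theorem~\ref{thm:GV}.

\section{Proofs of Theorem~\ref{thm:positive} and Corollary~\ref{cor:rank}}
\label{sec:positive}

In this section $G$ is a finitely generated abelian group, $N$ is a
regular subgroup of $\Hol(G)$, and $\Lambda=\gamma(G)$ is the image of $N$
in $\Aut(G)$. The next lemma is the argument of~\cite{ESS} for finite
braces.

\begin{lemma}
  \label{lem:Hall}
  If a normal subgroup $K$ of $N$ contains $\nu(mG)$ for some $m\ge1$,
  then $N/K$ is soluble. In particular, $N$ is soluble if $G$ is finite.
\end{lemma}

\begin{proof}
  Let $p$ be a prime, and let $p^j$ be the largest power of $p$ dividing
  $m$. The index of $\nu(p^jG)$ in $N$ is a power of $p$, and the index of
  $\nu(mG)$ in $\nu(p^jG)$ is prime to $p$. So the image of $\nu(p^jG)$ in
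  the finite group $N/K$ is a Hall $p'$-subgroup. By P.~Hall's theorem, a
  finite group with a Hall $p'$-subgroup for every $p$ is soluble.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}\ref{item:nofree}}

The group $\Lambda$ has no non-abelian free subgroup, and it acts with
finite kernel on $G$ modulo torsion. By
Theorem~\ref{thm:quoted}\eqref{item:Tits}, the group
$E=\lambda(G)\Lambda$ is polycyclic-by-finite. It contains $N$, and
$\Lambda$ is the stabiliser of $0$ in $E$. So $E=N\Lambda$ and
$N\cap\Lambda=1$.

Let $K$ be a polycyclic normal subgroup of finite index in $N$. Then $E$
is a disjoint union of finitely many left translates of $K\Lambda$. These
are closed in the profinite topology, by
Theorem~\ref{thm:quoted}\eqref{item:LW}. Hence $K\Lambda$ is open, and
contains a subgroup of finite index in $E$. In particular
$\lambda(mG)\subseteq K\Lambda$ for some $m\ge1$. Thus the $K$-orbit of
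$0$ contains $mG$, that is, $\nu(mG)\le K$. By Lemma~\ref{lem:Hall}, $N/K$
is soluble, and so $N$ is polycyclic.

\subsection{Proof of Theorem~\ref{thm:positive}\ref{item:rf}}

By part~\ref{item:nofree}, it is enough to show that $N$ is virtually
soluble. Replacing $G$ by a suitable subbrace $mG$, we may assume that
$G=\Z^n$.

Let $\widehat G$ be the inverse limit of the finite quotient braces of
$G$. By assumption, $G$ embeds in $\widehat G$. The group
$(\widehat G,\circ)$ is prosoluble by Lemma~\ref{lem:Hall}, and it acts
continuously and affinely on $(\widehat G,+)$ by left multiplication. The
group $(\widehat G,+)$ is the product of its Sylow subgroups $S_p$, and
$S_p$ is a quotient of the $\Z_p$-module $\Z_p^n$. Let $T_p$ be the
torsion subgroup of $S_p$, which is finite, and let $U_p=S_p/T_p$. The
affine action descends to the quotient $U_p$ of $(\widehat G,+)$.

The polynomial $f$ in the next proof is a standard tool in the theory of
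left-symmetric algebras; see~\cite{Helmstetter}.

\begin{lemma}
  \label{lem:padic}
  For every prime $p$, the image $C$ of $(\widehat G,\circ)$ in
  $\Hol(U_p)$ is soluble.
\end{lemma}

\begin{proof}
  Identify $U_p$ with $\Z_p^k$; we may assume $k\ge1$. Then $C$ is a
  compact $p$-adic Lie group, so it has an open pro-$p$ subgroup. In every
  finite quotient brace, the additive Sylow $p$-subgroup is a left ideal,
  and hence also a multiplicative Sylow $p$-subgroup. Therefore
  $(S_p,\circ)$ is a Sylow pro-$p$ subgroup of $(\widehat G,\circ)$, and
  its image is open in $C$. Now $(S_p,\circ)$ is transitive on $U_p$, and
  the stabiliser of $0$ is $T_p$. So $C$ is transitive on $U_p$, with
  finite stabilisers.

  Regard the Lie algebra $\mathfrak c$ of $C$ as an algebra of affine
  vector fields on $\Q_p^k$. The orbit map $C\to U_p$ at $0$ is analytic
  of constant rank, surjective, and has finite fibres. So its differential
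  $\xi\mapsto\xi(0)$ is a bijection $\mathfrak c\to\Q_p^k$. Let $f(x)$ be
  the determinant of the linear map
  \begin{equation*}
    \mathfrak c\to\Q_p^k,\qquad \xi\mapsto\xi(x),
  \end{equation*}
  with bases chosen so that $f(0)=1$. It is a polynomial of degree at most
  $k$. If $\eta\in C$ has linear part $\eta_0$, then
  $(\Ad(\eta)\xi)(\eta x)=\eta_0\,\xi(x)$. Hence
  \begin{equation*}
    f(\eta x)=\omega(\eta)f(x),\qquad\text{where }
    \omega(\eta)=\det\eta_0/\det\Ad(\eta).
  \end{equation*}

  We show that $f$ is constant. The map $G\to U_p$ is $N$-equivariant, and
  extends to a linear surjection $\Q_p^n\to\Q_p^k$. Let $\Phi$ be the
  composite of $f$ with this surjection, and view $\omega$ as a character
  of $N$. Then $\Phi(\eta x)=\omega(\eta)\Phi(x)$ for all $\eta\in N$.

  On the polynomials of degree at most $k$ in $n$ variables, $N$ acts by
  integer matrices. These matrices generate a ring which is finitely
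  generated as a $\Z$-module, and $\Phi$ is a common eigenvector for it.
  So $\omega(N)$ generates a subring of $\Q_p$ which is finitely generated
  as a $\Z$-module, that is, an order $\mathcal O$ in a number field. For
  every $g\in\Z^n$ we have
  \begin{equation*}
    \Phi(g)=\omega(\nu(g))\,\Phi(0)\in\mathcal O^{\times}.
  \end{equation*}
  By interpolation, the coefficients of $\Phi$ lie in this number field.
  The product of the conjugates of $\Phi$ is then a rational polynomial
  taking only the values $\pm1$ on $\Z^n$, so it is constant. Thus $\Phi$
  is constant, and $f=1$.

  Extend scalars along a field embedding $\Q_p\to\CC$. We obtain a Lie
  algebra of affine vector fields on $\CC^k$ for which evaluation at every
  point is bijective. The corresponding connected Lie group of affine
  transformations has only open orbits, and has discrete stabilisers. So
  it is transitive, and its orbit maps are coverings. As $\CC^k$ is simply
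  connected, the action is regular. By
  Theorem~\ref{thm:quoted}\eqref{item:Auslander}, $\mathfrak c$ is
  soluble. Therefore $C$ has an open soluble normal subgroup. Being
  prosoluble, $C$ is soluble.
\end{proof}

The image of $\Lambda$ in $\Aut(U_p)$ is soluble by
Lemma~\ref{lem:padic}. Its image in $\Aut(S_p/pS_p)$ is soluble because
$(\widehat G,\circ)$ is prosoluble. These images are linear groups of
degree at most $n$. By Theorem~\ref{thm:quoted}\eqref{item:Zassenhaus},
some term $\Delta$ of the derived series of $\Lambda$ acts trivially on
$U_p$ and on $S_p/pS_p$ for all $p$.

Put $G_0=G$, and let $G_{j+1}=[G_j,\Delta]$ be the subgroup generated by
the elements $\delta(g)-g$, for $g\in G_j$ and $\delta\in\Delta$. Choose
$j\ge1$ such that the index $e=|G_j:G_{j+1}|$ is finite, and let $H_p$ be
the image of $G_j$ in $S_p$. Since $\Delta$ acts trivially on $U_p$, we
have $H_p\le T_p$, so $H_p$ is a finite $p$-group. If $p\nmid e$, then
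$H_p=[H_p,\Delta]$. As $[p^iS_p,\Delta]\le p^{i+1}S_p$ for all $i$, this
forces $H_p=0$.

It follows that $G_j$ has finite image in $\widehat G$. But $G_j$ is
torsion-free and embeds in $\widehat G$, so $G_j=0$. Thus $\Delta$ is
unipotent, and hence nilpotent. Therefore $\Lambda$ is soluble, and so is
$N\le\lambda(G)\Lambda$.

\subsection{Proof of Corollary~\ref{cor:rank}}

If $G$ has rank at most $1$, then $\Aut(G)$ is finite, so $\Hol(G)$ has no
non-abelian free subgroup, and
Theorem~\ref{thm:positive}\ref{item:nofree} applies.

If $G=\Z^s\times H$ and $N$ is a regular subgroup of $\Hol(\Z^s)$, then
$N\times\lambda(H)$ is a regular subgroup of $\Hol(G)$. The remaining
assertions follow from Theorem~\ref{thm:two} with $s=2$, and from
Theorem~\ref{thm:three} with $s=3$.

\section{Examples}
\label{sec:examples}

\begin{example}
  Writing $c$ and $d$ in the coordinates $(x,y,t)=(x,y,\vartheta/6)$ on
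  $Y$, we find that
  \begin{align*}
    c(x,y,t)&=(-1-x,\ -1-2x-y,\ t-2x-y-1),\\
    d(x,y,t)&=(-2-x-2y,\ -1-y,\ t-x-y-1).
  \end{align*}
  Every point of $\Z^3$ is thus reached from the origin by exactly one
  reduced word in these two maps. The action on $\RR^3$ is not properly
  discontinuous, since $c$ has infinite order and fixes $(-1/2,0,0)$.

  By Theorem~\ref{thm:positive}, this brace is not residually finite,
  although both of its groups are finitely presented and residually
  finite.
\end{example}

\begin{example}
  The kernel of the homomorphism~\eqref{eq:chi} acts regularly on
  $2\Z^2\cong\Z^2$. It is a non-trivial normal subgroup of infinite index
  in the free group $K$, so it is free of infinite rank. This gives an
  insoluble regular subgroup of $\Hol(\Z^2)$ without an infinite sequence
  of choices.
\end{example}

\begin{example}
  The braid group $B_3=\Span{a,b:a^2=b^3}$ is the multiplicative group of
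  a brace on $\Z^4$. For $p=(x,y,z)\in\Z^3$ and $t\in\Z$, set
  \begin{equation*}
    a(p,t)=(\alpha p,\ t-x),\qquad b(p,t)=(\beta p,\ t-x).
  \end{equation*}
  Both $a^2$ and $b^3$ equal $(p,t)\mapsto(p,t+1)$, so this defines an
  action of $B_3$. The central subgroup $\Span{a^2}$ is regular on each
  set $\Set{p}\times\Z$, and $B_3/\Span{a^2}=M$ is regular on $\Z^3$.
  Hence $B_3$ is regular on $\Z^4$.
\end{example}

\begin{example}
  Let $F$ be a free group of finite rank $k\ge2$, acting regularly on
  $\Z^3$ as in Theorem~\ref{thm:three}. Let $P$ be any group, and let
  $\varphi\colon F\to\Aut(P)$ be a homomorphism. The formula
  \begin{equation*}
    (g,\eta)(h,p)=(g\cdot\varphi(\eta)(h),\ \eta p)
  \end{equation*}
  identifies $P\rtimes_\varphi F$ with a regular subgroup of
  $\Hol(P\times\Z^3)$. Extensions by free groups split. So every extension
  of a polycyclic group by $F$ is the multiplicative group of a skew brace
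  with polycyclic additive group.

  By~\cite{BMV}, some group $\Z^4\rtimes F$ has unsolvable conjugacy
  problem. Hence there is a brace on $\Z^7$ whose multiplicative group is
  finitely presented and has unsolvable conjugacy problem.
\end{example}

\section{Set-theoretic solutions of the Yang--Baxter equation}
\label{sec:YB}

By a \emph{solution} we mean a non-empty set $X$ with a map
$r(x,y)=(\sigma_x(y),\tau_y(x))$ on $X\times X$, such that all $\sigma_x$
and $\tau_y$ are bijective, $r^2=\id$, and
\begin{equation*}
  (r\times\id)(\id\times r)(r\times\id)
  =(\id\times r)(r\times\id)(\id\times r).
\end{equation*}
Its \emph{permutation group} is generated by the $\sigma_x$. The solution
is \emph{irretractable} if $x\mapsto\sigma_x$ is injective.

The permutation group of a finite solution is soluble~\cite{ESS}. Our
examples show that finiteness cannot be replaced here by the requirement
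that the $\sigma_x$ be automorphisms of a lattice.

\begin{proposition}
  \leavevmode
  \begin{enumerate}
  \item Let $F$ be $\PSL_2(\Z)$ or a non-abelian free group of finite
    rank. There is an irretractable solution on $\Z^3$ whose permutation
    group is a subgroup of $\GL_3(\Z)$ isomorphic to $F$.
  \item There are $2^{\aleph_0}$ pairwise non-isomorphic irretractable
    solutions on $\Z^2$ whose permutation groups are non-abelian free
    subgroups of $\SL_2(\Z)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Every brace $(G,+,\circ)$ gives a solution on $G$ with
  $\sigma_g=\gamma(g)$; see~\cite{Rump} or~\cite[Theorem~3.1]{GV}. Apply
  this to the braces constructed in Section~\ref{sec:proofs}. The kernel
  of the homomorphism $\gamma\colon(G,\circ)\to\Aut(G)$ corresponds to the
  translations in $N$. So it is an abelian normal subgroup, and is trivial
  for the groups at hand. The solutions are therefore irretractable, with
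  permutation group $\gamma(G)\cong N$.

  Let $\varphi$ be an isomorphism between two of these solutions, with
  associated maps $\gamma$ and $\gamma'$. Then
  $\gamma'(\varphi(g))=\varphi\,\gamma(g)\,\varphi^{-1}$ for all $g$.
  Since $\gamma$ and $\gamma'$ are injective homomorphisms, $\varphi$
  preserves $\circ$. It then preserves $+$ as well, because
  $g+h=g\circ\gamma(g)^{-1}(h)$. So the braces of Theorem~\ref{thm:two}
  give pairwise non-isomorphic solutions.
\end{proof}

\end{document}
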